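# A sharp criterion for a nonzero time to failure in hierarchical systems of fracture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and extrapolated finite-size bounds indicate that a fiber bundle with hierarchical load transfer keeps a nonzero time to failure as its size tends to infinity. We prove this for every coordination number $c$ and every power-law or exponential breaking rule, and we determine exactly how far the property extends. For any nondecreasing breaking rule $\kappa(\sigma)$, the time to failure stays away from zero if and only if $\ln\kappa(\sigma)=O(\sigma^{\alpha})$, where $\alpha=\ln 2/\ln[c/(c-1)]$. On the binary tree the exponential rule is therefore the borderline case. The proof gives explicit lower and upper bounds for the infinite system, and these determine how its lifetime scales when the breaking rule is steep.

&nbsp;

A heterogeneous material under constant load accumulates damage until it breaks. Larger samples contain worse flaws, so it matters, in engineering as in seismology, whether a very large sample survives for any positive time. Fiber-bundle models [1,2] pose this question in a simple form. With equal load sharing (ELS), an infinite bundle has both a nonzero strength and a nonzero lifetime. With hierarchical load sharing (HLS) [3], where load is transferred along the branches of a tree of coordination $c$, the static strength vanishes slowly with size [4]. The dynamic HLS model [5] nevertheless appeared to have a nonzero limiting lifetime $T_\infty$ [6,7]. Gómez, Vázquez-Prada, Moreno and Pacheco [8] bounded the mean lifetime of finite trees and, by fitting these bounds, arrived at $0.32537\le T_\infty\le0.33984$ for $c=2$ and a quadratic breaking rule. For other coordinations they appealed to universality, and they later found numerically that $T_\infty>0$ for an exponential rule too [9]. The passage to infinite size in these works is an extrapolation. The lack of a proof was noted in [10], and we know of no later one. General laws of large numbers for hierarchical sequences [11] give a limit for the power law, but do not by themselves exclude the value zero. In this paper we prove that the lifetime stays away from zero if and only if the failure rate $\kappa(\sigma)$ of an element under load $\sigma$ satisfies

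$$
\ln\kappa(\sigma)=O(\sigma^{\alpha})\quad(\sigma\to\infty),\qquad \alpha=\frac{\ln2}{\ln b},\qquad b=\frac{c}{c-1}. \tag{1}
$$

This establishes the positivity claimed in [8,9] for all parameter values. It also shows that an infinite hierarchical system can fail instantly, and that whether it does can depend on $c$.

We use the standard formulation of the model [5,9]. The $N=c^n$ elements are the leaves of a tree of height $n$, and have height $0$. A node fails when all its $c$ children have failed. If $\nu_u(t)$ is the number of surviving children of $u$, the load factor of a surviving node $v$ is

$$
\sigma_v(t)=\prod_{u\ \text{strictly above}\ v}\frac{c}{\nu_u(t)} . \tag{2}
$$

For an element this is its load. It starts at $1$ and never decreases. Element $i$ fails at the time $\tau_i$ given by

$$
\int_0^{\tau_i}\kappa(\sigma_i(s))\,ds=\xi_i , \tag{3}
$$

where the $\xi_i$ are independent exponential variables of mean one. The breaking rule $\kappa$ is finite and nondecreasing, and the unit of time is fixed by $\kappa(1)=1$. The usual choices are the power law $\sigma^\rho$ and the exponential rule $e^{\eta(\sigma-1)}$, with $\rho,\eta>0$. We write $\tau_v$ for the failure time of $v$ and $T_n$ for that of the root. The mean $\mu_n=\langle T_n\rangle$ is the quantity computed in [8,9].

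It helps to look first at the power law, where multiplying the load on a subtree by $\lambda$ merely speeds up its history by $\lambda^\rho$. If $T^{(1)}\le\dots\le T^{(c)}$ are the lifetimes that the $c$ main subtrees would have in isolation, then

$$
T_{n+1}=\sum_{j=1}^c w_jT^{(j)},\qquad w_j=\Big(\frac{c-j+1}{c}\Big)^{\rho}-\Big(\frac{c-j}{c}\Big)^{\rho}. \tag{4}
$$

This is the renormalization relation of [5]. For $c=\rho=2$ the weights are $3/4$ and $1/4$, and $\mu_0,\mu_1,\mu_2=1,\ 3/4,\ 29/48$. In general the weights are positive and add up to one, so $\theta=(\sum_jw_j^2)^{1/2}<1$. Sorting does not increase Euclidean distances, so by induction $T_n$ is a $\theta^n$-Lipschitz function of the $\xi_i$. The Poincaré inequality for independent unit exponentials, $\mathrm{Var}\,f\le4\langle|\nabla f|^2\rangle$ [12], gives $\mathrm{Var}\,T_n\le4\theta^{2n}$. The Cauchy–Schwarz inequality in Eq. (4) gives $|\mu_{n+1}-\mu_n|\le\theta\,(c\,\mathrm{Var}\,T_n)^{1/2}$. Hence $T_n$ converges in mean square to a constant $T_\infty$, and

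$$
|\mu_n-T_\infty|\le\frac{2\sqrt c\;\theta^{n+1}}{1-\theta}. \tag{5}
$$

Other rules do not obey Eq. (4), but a limit still exists whenever

$$
\kappa(\sigma)/\sigma\ \text{ is nondecreasing}, \tag{6}
$$

as for the exponential rule with $\eta\ge1$. To see this, fix a node $v$, let $A_v(t)=\int_0^t\sigma_v\,ds$, and mark with a circle the quantities of its subtree run in isolation with the same $\xi_i$. We claim that $A_v(\tau_i)\le\tau_i^\circ$ for every element $i$ of the subtree. If not, take the counterexample with the smallest $\tau_i^\circ$, and the time $t<\tau_i$ at which $A_v(t)=\tau_i^\circ$. For $s<t$, every element broken in isolation by time $A_v(s)$ is broken in the full tree by time $s$. Thus $\sigma_i(s)\ge\sigma_v(s)\,\sigma_i^\circ(A_v(s))$, and Eq. (6) gives

$$
\int_0^t\kappa(\sigma_i(s))\,ds\ \ge\ \int_0^t\kappa\big(\sigma_i^\circ(A_v(s))\big)\,\sigma_v(s)\,ds=\xi_i ,
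$$

which contradicts $t<\tau_i$. It follows that $A_v(\tau_v)\le\tau_v^\circ$. Until the root fails, the load factors of the surviving nodes of height $h$ add up to $c^{n-h}$. Summing over the nodes of that height, we get

$$
T_n\le c^{-(n-h)}\sum_{v}\tau_v^\circ . \tag{7}
$$

The right side is an average of independent copies of $T_h$, and the rest is the subadditivity argument of [11]. The $\mu_n$ decrease to a limit $T_\infty$. By the law of large numbers, $\limsup_n\langle(T_n-T_\infty)_+\rangle\le\mu_h-T_\infty$ for every $h$. Therefore $\langle|T_n-T_\infty|\rangle\to0$. Since $\mu_n$ decreases, a lower bound at a finite height does not by itself bound $T_\infty$.

We now derive a lower bound that is uniform in $n$, without assuming Eq. (6). Order the children of each node by failure time, breaking ties by position. The *spine* of a node is the path that descends from it to an element, always through first children. The second children of the nodes on a spine are its *branches*, so the spine of a node of height $h$ has one branch at each height $0,\dots,h-1$. A branch is *open* when its first sibling has failed and it has not. Two facts follow from these definitions.

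a) At any time, at most one branch of a given spine is open. Indeed, when a branch opens, its first sibling has failed, and that sibling contains all the lower branches.

b) Suppose the path from the root to a surviving element uses only first and second children, and that $J$ of these second children are open. Then the load of the element is exactly $b^J$. Indeed, a node whose first child survives has $\nu=c$. A node whose second child survives has $\nu=c-1$ if that child is open, and $\nu=c$ otherwise.

As an example, take $m$ branches of the spine of the root, and the $m$ elements at the ends of their own spines. At any time at most one of these elements bears the load $b$, and the other survivors bear the load $1$. By Eq. (3), their $\xi_i$ add up to at most $[m-1+\kappa(b)]T_n$. An early collapse thus requires a set of unusually short-lived elements. We iterate this construction until the improbability of such a set outweighs the number of ways of placing it, as in a Peierls argument.

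Fix an integer $q\ge2$ and put

$$
m_k=2q^{2^k},\qquad M_k=m_0m_1\cdots m_{k-1}=2^kq^{2^k-1}\qquad(k\ge0). \tag{8}
$$

Let $K\ge0$ be the smallest integer with $n<2m_K$, and give the root rank $K$. On the spine of each node of rank $k+1$, give rank $k$ to the $m_k$ branches of heights $m_k,\dots,2m_k-1$. These branches exist, because $m_{k+1}\ge2m_k$ and, if $K\ge1$, $n\ge2m_{K-1}$. There are $M_K/M_k$ nodes of rank $k$, and their subtrees are disjoint. Let $W$ be the set of elements at the ends of the spines of the nodes of rank $0$. It has $M=M_K$ members, and $M=2^Km_K/(2q)>n/(4q)$.

Fix the realization and a time $s$. Choosing a member of $W$ uniformly amounts to choosing one of $m_k$ branches uniformly, for $k=K-1,\dots,0$ in turn. By a), whatever the earlier choices, the branch of rank $k$ is open with probability at most $1/m_k$. The fraction of $W$ with exactly $j$ open branches on its path is therefore at most

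$$
\sum_{k_0<\dots<k_{j-1}}\ \prod_{l=0}^{j-1}\frac1{m_{k_l}}\ \le\ \prod_{l=0}^{j-1}\ \sum_{k\ge l}\frac1{m_k}\ \le\ \prod_{l=0}^{j-1}\frac2{m_l}=q^{1-2^j}.
$$

Using b) and adding Eq. (3) over $W$, we find that in every realization

$$
\sum_{i\in W}\xi_i\le M\,\Phi(q)\,T_n,\qquad \Phi(q)=\sum_{j=0}^\infty\kappa(b^j)\,q^{1-2^j}. \tag{9}
$$

Next we count the possible sets $W$. The spine of the root can be placed in $c^n\le c^{2m_K}$ ways. A node of rank $k<K$, together with its spine, is specified by a descending path of at most $2m_k$ steps from a known node of the preceding spine. Since $m_k/M_k=2q\,2^{-k}$, the number of possibilities is at most

$$
\prod_{k=0}^Kc^{\,2m_kM/M_k}\le c^{\,8qM}.
$$

For a fixed set of $M$ elements, the probability that their $\xi_i$ add up to at most $Mx$ does not exceed $(Mx)^M/M!\le(ex)^M$. If $\Phi(q)$ is finite, a union bound with $x=\Phi(q)t$ gives, for every $n$ and every $0<t<t_q$,

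$$
P(T_n\le t)\le\Big(\frac t{t_q}\Big)^{n/(4q)},\qquad t_q=\frac{c^{-8q}}{e\,\Phi(q)}. \tag{10}
$$

This is our lower bound. The exponential law of the $\xi_i$ is inessential here. For any independent, identically distributed, strictly positive $\xi_i$, Markov's inequality replaces $ex$ by $e\langle e^{-\xi/x}\rangle$, which also vanishes as $x\to0$.

For the upper bound we exhibit a cascade that destroys the tree quickly. Again fix an integer $q\ge2$, put $\varepsilon=2e^{-q}$, and call an element a *flaw* if $\xi_i\le\varepsilon$. This has probability at least $e^{-q}$, and all flaws are broken by time $\varepsilon$. We call every node *$0$-weak*. For $k\ge1$, an element is *$k$-weak* if it is a flaw, and any other node is $k$-weak if all its children are $(k-1)$-weak and at least one is $k$-weak. By induction on the height, a $k$-weak node is also $(k-1)$-weak. Let $p_k(h)=1-r_k(h)$ be the probability that a node of height $h$ is $k$-weak. Then, with the right sides evaluated at $h$,

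$$
p_k(h+1)=p_{k-1}^c-(p_{k-1}-p_k)^c\ \ge\ p_{k-1}^c\,(1-r_k^2). \tag{11}
$$

For $c=2$ the equality is the recursion of the static model studied by Newman and Gabrielov [4]. We need a quantitative form of their weakening mechanism, valid for all $c$.

Define $h_0=0$, $G_k=q+1+ch_{k-1}^2$ and $h_k=h_{k-1}+c+8cG_k$. We claim that, for all $h,j\ge0$,

$$
-\ln p_k(h)\le h_k,\qquad r_k(h_k+j)\le\frac{2^{-2^j}}{2c}. \tag{12}
$$

This is trivial for $k=0$. Assume it for $k-1$. Using the first inequality for $h<h_{k-1}$, and the second with $-\ln(1-r)\le2r$ for the remaining heights, we get $-c\sum_h\ln p_{k-1}(h)\le ch_{k-1}^2+1$. Now write $1-r_k^2=p_k(1+r_k)$ in Eq. (11), take logarithms and sum. Since $p_k(0)\ge e^{-q}$,

$$
-\ln p_k(h)+\sum_{l<h}\ln[1+r_k(l)]\le G_k .
$$

This proves the first inequality for $k$, and it also gives $\sum_lr_k(l)\le2G_k$. Among the $8cG_k+1$ heights from $h_{k-1}+c$ to $h_k$ there is therefore one, $h^*$, with $r_k(h^*)\le1/(4c)$. Eq. (11) implies $r_k(h+1)\le c\,r_{k-1}(h)+r_k(h)^2$. Hence, if $r_k(h^*+j)\le2^{-2^j}/(2c)$, then

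$$
r_k(h^*+j+1)\le\frac{2^{-2^{j+c}}}{2}+\frac{2^{-2^{j+1}}}{4c^2}\le\frac{2^{-2^{j+1}}}{2c},
$$

because $2^{j+c}-2^{j+1}\ge c$ and $2^c\ge2c$. As $h^*\le h_k$, Eq. (12) follows. Moreover $h_1\le13cq$, and for $k\ge2$ we have $h_k=h_{k-1}+h_1+8c^2h_{k-1}^2\le9c^2h_{k-1}^2$. Thus

$$
h_k\le Q^{2^{k-1}},\qquad Q=117c^3q. \tag{13}
$$

Now let $K\ge1$ be arbitrary. Put $H_0=0$ and $H_k=2^KQ^{2^{k-1}}$ for $1\le k\le K$, and consider the tree of height $n=H_K\le Q^{2^K}$. For $k\ge1$ we have $H_k-h_k\ge2^{K-1}Q$. Since $2^Q\ge Q^4$, this gives $2^{H_k-h_k}\ge n^2$. By Eq. (12), outside an event of probability at most $Kc^n2^{-n^2}\le e^{-n}$, every node of height $H_k$ is $k$-weak, for every $k\le K$. We condition on a set of flaws with this property.

Call a $k$-weak node of height at most $H_k$ a *$k$-block*. The $0$-blocks are the elements, and the root is a $K$-block. In a $k$-block $v$ of height $h$, with $k\ge1$, choose a path $u_0,\dots,u_h=v$ of $k$-weak nodes rising from a flaw $u_0$. The choice is to depend only on the set of flaws. For $j<h$, let $B_j$ consist of the siblings of $u_j$ if $j\le H_{k-1}$, and of their descendants of height $H_{k-1}$ otherwise. In both cases $B_j$ is a family of at most $c^{H_k}$ disjoint $(k-1)$-blocks covering the siblings of $u_j$. Define

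$$
D_0(i)=(\xi_i-\varepsilon)_+,\qquad D_k(v)=\sum_{j=0}^{h-1}\ \max_{w\in B_j}D_{k-1}(w). \tag{14}
$$

If a $k$-block $v$ survives at a time $s\ge\varepsilon$ with $\sigma_v(s)\ge b^{K-k}$, then it fails by time $s+D_k(v)/\kappa(b^K)$. For $k=0$ this follows from Eq. (3). For $k\ge1$, the flaw $u_0$ has already failed at time $s$. At any time from $s$ on at which $u_j$ has failed, each survivor in $B_j$ has a load factor of at least $b^{K-k+1}$. By induction all these survivors, and hence $u_{j+1}$, fail within a further time $\max_{w\in B_j}D_{k-1}(w)/\kappa(b^K)$. Adding over $j$ proves the assertion. In particular, $T_n\le\varepsilon+D_K/\kappa(b^K)$, where $D_K$ refers to the root.

Given the flaws, the $D_0(i)$ are independent, and each is either zero or a unit exponential. Thus $\langle e^{D_0/2}\rangle\le2$. The terms of the sum in Eq. (14) involve disjoint sets of elements, so they too are independent. Bounding each maximum of exponentials by their sum, we obtain $\langle e^{D_k/2}\rangle\le e^{a_k}$ for every $k$-block, where

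$$
a_0=\ln2,\qquad a_k=H_k\,(a_{k-1}+H_k\ln c).
$$

Divide this recursion by $H_1\cdots H_k$, and note that $H_k\le2^KQ\,H_1\cdots H_{k-1}$. The result is

$$
a_K\le H_1\cdots H_K\,(\ln2+K2^KQ\ln c)\le2^{K^2+2K}Q^{2^K}\ln c\le(4Q)^{2^K}\ln c .
$$

By Markov's inequality, $D_K\le2(a_K+n)\le(4cQ)^{2^K}$ except with probability at most $e^{-n}$. With $\gamma=468c^4$, we have shown that

$$
P\left(T_n>2e^{-q}+\frac{(\gamma q)^{2^K}}{\kappa(b^K)}\right)\le2e^{-n}\qquad\text{for } n=2^KQ^{2^{K-1}}. \tag{15}
$$

The criterion follows by comparing Eqs. (10) and (15). Since $(b^k)^\alpha=2^k$ and $\kappa$ is nondecreasing, condition (1) says precisely that the sequence $2^{-k}\ln\kappa(b^k)$ is bounded. If it is bounded, $\Phi(q)$ is finite for large $q$, and Eq. (10) applies. If it is unbounded, then for every $q$ the fraction in Eq. (15) tends to zero along a sequence of values of $K$. Therefore, for every $c\ge2$ and every nondecreasing breaking rule:

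*If (1) holds, there is a $t>0$ such that $P(T_n\le t)\to0$. If (1) fails, then $\limsup_nP(T_n\le t)=1$ for every $t>0$.*

Under Eq. (6) the two bounds enclose the limit itself. Eq. (7) with $h=0$ gives $\langle T_n^2\rangle\le2$, so the exceptional event in Eq. (15) contributes at most $2e^{-n/2}\le e^{-q}$ to $\mu_n$. As $T_\infty\le\mu_n$,

$$
\sup_{q\ge2}\ \frac{c^{-8q}}{e\,\Phi(q)}\ \le\ T_\infty\ \le\ \inf_{q\ge2,\ K\ge1}\left[3e^{-q}+\frac{(\gamma q)^{2^K}}{\kappa(b^K)}\right], \tag{16}
$$

and $T_\infty>0$ if and only if (1) holds.

Because $\alpha\ge1$, all power laws and all exponential rules satisfy (1), for every $c$. For $c=2$ we have $\alpha=1$, and no rule of faster than exponential growth does. For $c=3$ and $4$ we have $\alpha\simeq1.71$ and $2.41$. The rule $\kappa=e^{\sigma^2-1}$ therefore has $T_\infty=0$ for $c=2,3$ and $T_\infty>0$ for all $c\ge4$.

Eq. (16) also determines how $T_\infty$ scales for steep rules. In what follows, constants depend only on $c$, and $\asymp$ means that the ratio of the two sides stays between positive constants. For $q\ge4$ we have $\sum_{y=1}^\infty q^{-y/2}\le1$, and so

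$$
\ln\Phi(q)\le\ln q+\sup_{y\ge1}\Big[\ln\kappa(y^{1/\alpha})-\tfrac12\,y\ln q\Big]. \tag{17}
$$

For the power law put $\beta=\rho/\alpha$. The supremum is at most $\beta\ln[2\beta/(e\ln q)]$, and the choice $q=\lceil\beta\rceil$ gives $\ln(1/T_\infty)\le\beta\ln(\beta/\ln\beta)+O(\beta)$. In the upper bound of Eq. (16), take $q=\lceil\beta\ln\beta\rceil$ and $2^K$ between $\beta/\ln\beta$ and $2\beta/\ln\beta$. Both terms are then at most $(\ln\beta/\beta)^\beta e^{O(\beta)}$. Hence

$$
\ln\frac1{T_\infty}=\frac\rho\alpha\,(\ln\rho-\ln\ln\rho)+O(\rho)\qquad(\rho\to\infty). \tag{18}
$$

The hierarchical lifetime is thus smaller than any exponential in $\rho$, whereas the ELS lifetime is $1/\rho$.

For the exponential rule with $c=2$, $\Phi(q)=\sum_j(e^\eta/q)^{2^j-1}$, which is less than $2$ for $q=\lceil2e^\eta\rceil$. In the upper bound, take the largest integer $q<e^\eta/\gamma$ and let $K\to\infty$, so that the second term disappears. This proves the first line of

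$$
\ln\frac1{T_\infty}\asymp\begin{cases}e^{\eta}, & c=2,\\[2pt] (\eta^{\alpha}/\ln\eta)^{1/(\alpha-1)}, & c\ge3,\end{cases}\qquad(\eta\to\infty). \tag{19}
$$

For the second line, call its right side $\Psi$ and put $Y=\Psi/\ln\eta$, so that $\eta Y^{1/\alpha}=\Psi$ and $\eta=o(\Psi)$. With $q=\lceil\eta\rceil$ and $y=zY$, the bracket in Eq. (17) is at most $\Psi(z^{1/\alpha}-z/2)$. Since $\alpha>1$, this gives $\ln(1/T_\infty)=O(\Psi)$. Conversely, with $q=\lceil\Psi\rceil$ and $2^K=zY$, the logarithm of the last term in Eq. (16) is at most $\Psi(Cz-z^{1/\alpha})+\eta$ for some constant $C$. Choose $K$ so that $z_0\le z<2z_0$, where $z_0$ is a constant with $2Cz_0<z_0^{1/\alpha}$. Both terms of the upper bound are then exponentially small in $\Psi$, as required.

The constants in Eq. (16) are crude. For the case $c=\rho=2$ of [8], a much better number follows from Eq. (4). Suppose that, for some $\lambda>0$ and all real $t$,

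$$
P(T_n\le t)\le\tfrac1{27}\,e^{\lambda(t-t_*)}. \tag{20}
$$

Then $T_n$ stochastically dominates $t_*+(\ln27-\xi)/\lambda$. For two independent unit exponentials, $\frac34\max+\frac14\min$ is distributed as $\frac12\xi_1+\frac34\xi_2$, which exceeds $x$ with probability at most $3e^{-4x/3}$. Since $3\cdot27^{-4/3}=1/27$, Eq. (20) holds at height $n+1$ with $4\lambda/3$ in place of $\lambda$. Iterating gives $T_\infty\ge t_*$.

Now $T_2$ is a sum of independent exponential waiting times with rates $4,6,8,16$. Its distribution function,

$$
F(t)=1-8e^{-4t}+\tfrac{64}5e^{-6t}-6e^{-8t}+\tfrac15e^{-16t},
$$

is therefore log-concave, and $F(1/6)<0.034<1/27$. The tangent to $\ln F$ at $t_*=1/6$ yields Eq. (20), so $T_\infty\ge1/6$. This involves no extrapolation, but it does not narrow the fitted interval of [8]. Eq. (5) would do so rigorously, given $\mu_n$ at a large enough height; we have not carried out that computation.

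In conclusion, the dynamic HLS model has a sharp, nonzero critical time for every coordination, every power law, and every exponential rule with $\eta\ge1$. The probability that an infinite system has failed is zero before this time and one after it. For exponential rules with $\eta<1$ we have proved that the lifetime stays away from zero, though not that it converges. Among all nondecreasing breaking rules, condition (1) is the exact requirement for an infinite hierarchical system to survive for a positive time.

---

[1] H. E. Daniels, Proc. R. Soc. London A **183**, 405 (1945).

[2] B. D. Coleman, J. Appl. Phys. **28**, 1058 (1957); **29**, 968 (1958).

[3] R. F. Smalley, D. L. Turcotte, and S. A. Solla, J. Geophys. Res. **90**, 1894 (1985).

[4] W. I. Newman and A. M. Gabrielov, Int. J. Fract. **50**, 1 (1991); A. M. Gabrielov and W. I. Newman, *Failure of hierarchical distributions of fiber bundles. II*, preprint (1990).

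[5] W. I. Newman, A. M. Gabrielov, T. A. Durand, S. L. Phoenix, and D. L. Turcotte, Physica D **77**, 200 (1994).

[6] W. I. Newman, D. L. Turcotte, and A. M. Gabrielov, Phys. Rev. E **52**, 4827 (1995).

[7] H. Saleur, C. G. Sammis, and D. Sornette, J. Geophys. Res. **101**, 17661 (1996); see also J. V. Andersen and D. Sornette, arXiv:cond-mat/0508424, Sec. V.

[8] J. B. Gómez, M. Vázquez-Prada, Y. Moreno, and A. F. Pacheco, Phys. Rev. E **59**, R1287 (1999), arXiv:cond-mat/9811153.

[9] M. Vázquez-Prada, J. B. Gómez, Y. Moreno, and A. F. Pacheco, Phys. Rev. E **60**, 2581 (1999), arXiv:cond-mat/9906031.

[10] J. B. Gómez and A. F. Pacheco, Geophys. Res. Abstr. **8**, 02924 (2006).

[11] J. Wehr, J. Stat. Phys. **86**, 1373 (1997); D. Li and T. D. Rogers, Ann. Appl. Probab. **9**, 1175 (1999).

[12] S. Bobkov and M. Ledoux, Probab. Theory Relat. Fields **107**, 383 (1997).
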